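\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Assouad}{\dim_{\mathrm{A}}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}

\begin{document}

\title[A short proof of a dimension bound]{A short proof of the dimension bound for sets \\ without approximate arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fraser, Saito and Yu showed that a subset of $\mathbb{R}$ with no $\epsilon$-approximate arithmetic progression of length $k$ has Assouad dimension at most $1+\log(1-1/k)/\log(k\lceil 1/(2\epsilon)\rceil)$. We derive this from one observation: $k$ suitable translates of a neighbourhood of the set have no common point, and all of them fit inside a larger neighbourhood. No recursive subdivision is needed.

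An equally short variant replaces $k\lceil 1/(2\epsilon)\rceil$ by $1+1/(2\epsilon)$ when $\epsilon\leq 1/2$. The first argument also applies to every finite pattern in $\mathbb{R}^d$.
\end{abstract}

\maketitle

\section{Approximate progressions and Assouad dimension}

Large sets of integers contain long arithmetic progressions, by Szemer\'edi's theorem \cite{szemeredi}. On the real line, large dimension gives no such guarantee: Keleti \cite{keleti} found a compact set of Hausdorff dimension $1$ with no progression of length $3$. The picture changes once the terms are allowed a small error relative to the gap. Following \cite{FSY}, we call $\{b_i\}_{i=0}^{k-1}\subset\mathbb{R}$ a \emph{$(k,\epsilon)$-AP} if there are $a\in\mathbb{R}$ and $\Delta>0$ with
\[
|b_i-(a+i\Delta)|\leq\epsilon\Delta \qquad (0\leq i\leq k-1).
\]

The purpose of this note is to give a simpler proof that sets without $(k,\epsilon)$-APs have small dimension. For a bounded set $E\subset\mathbb{R}^d$, let $N(E,r)$ be the least size of a cover of $E$ by open sets of diameter at most $r$, and write $B(x,R)$ for a closed ball. The \emph{Assouad dimension} $\Assouad F$ of a non-empty set $F\subset\mathbb{R}^d$ is the infimum of those $s\geq0$ for which some constant $C$ satisfies
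\[
N\big(B(x,R)\cap F,r\big)\leq C\,(R/r)^s \qquad\text{for all } x\in F \text{ and } 0<r<R.
\]
It dominates the Hausdorff dimension and, for bounded sets, the box dimensions.

Fraser and Yu \cite{FY} characterised the subsets of $\mathbb{R}$ of Assouad dimension $1$ as those containing $(k,\epsilon)$-APs for all $k\geq3$ and $\epsilon>0$. Fraser, Saito and Yu \cite{FSY} made one direction quantitative. Their proof cuts an interval into cells, sorts the cells into residue classes, finds an empty cell in each class, and starts again inside every remaining cell. Dumitrescu \cite{dumitrescu} had used this subdivision earlier for separated point sets, and Fraser \cite{primes} gives a streamlined account of it for sets of integers. Fraser, Shmerkin and Yavicoli \cite{FShY} and Saito \cite{saito} obtained stronger bounds by combining the subdivision with further ingredients. In the integers, R\"odl and Sales \cite{RS} average over copies of an iterated blow-up of a progression.

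\section{Results on the line}

The first result is the main theorem of \cite{FSY}, in its full strength.

\begin{thm}[{\cite[Theorem 2.1]{FSY}}]\label{main}
Let $k\geq3$ be an integer and let $\epsilon\in(0,1)$. Every non-empty set $F\subset\mathbb{R}$ containing no $(k,\epsilon)$-AP satisfies
\[
\Assouad F\leq 1+\frac{\log(1-1/k)}{\log\big(k\lceil 1/(2\epsilon)\rceil\big)}.
\]
\end{thm}

The proof, in Section \ref{proofmain}, uses only the additivity and translation invariance of Lebesgue measure. The factor $1-1/k$ has the same origin as in \cite{FSY}, namely that each progression has a term far from $F$. We apply this fact to all translates of one progression at once, and record the outcome as an inequality between the measures of two neighbourhoods of the same set. The cells and residue classes then disappear, and the recursive construction is replaced by repeated use of that inequality.

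The two ideas we combine are classical, and we claim only their use here. Intersecting translates is the usual way to find finite patterns in sets of positive measure, going back to Steinhaus; see \cite{KS} for the form with density $1-1/k$. Reading dimension from the measure of neighbourhoods goes back to Minkowski and Bouligand; see \cite{KLV} for Assouad dimension. No result from these sources is needed below.

Using two translates in place of $k$ gives a better bound.

\begin{thm}\label{sharper}
Let $k\geq3$ be an integer and let $\epsilon\in(0,1/2]$. Every non-empty set $F\subset\mathbb{R}$ containing no $(k,\epsilon)$-AP satisfies
\[
\Assouad F\leq 1+\frac{\log(1-1/k)}{\log\big(1+1/(2\epsilon)\big)}.
\]
\end{thm}

This is proved in Section \ref{proofsharper}. It slightly improves the explicit bound of \cite[Theorem 1.1(c)]{FShY}, which for $\epsilon<1/10$ has the same form with the larger denominator $\log(\lceil1/\epsilon\rceil+1)-\log(1-1/k)$. For fixed $k$ and sufficiently small $\epsilon$, the bounds in \cite{FShY,saito} that rest on Szemer\'edi's theorem remain stronger.

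\subsection{Notation}

For a bounded set $E$ and $t>0$, let $E_t$ be the open $t$-neighbourhood of $E$ and let $|E_t|$ be its Lebesgue measure. If $E\subset\mathbb{R}$ contains no $(k,\epsilon)$-AP and $t\leq\epsilon\Delta$, then by definition $E_t$ contains no arithmetic progression of length $k$ and gap $\Delta$. Whenever we use this, we also have $t\leq\Delta/2$. Points at distance less than $t$ from different terms are then distinct, so it does not matter whether a $(k,\epsilon)$-AP is allowed to have repeated points.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Put $n=\lceil1/(2\epsilon)\rceil$ and $\lambda=kn$. The claimed bound is the number $s\geq0$ given by $\lambda^s=(1-1/k)\lambda$. Fix $x\in F$ and $0<r<R$, and let $E=B(x,R)\cap F$.

Given $t>0$, let $P$ be the progression of length $k$ and gap $2nt$ which is symmetric about $0$. Since $t\leq\epsilon\cdot2nt$, no translate of $P$ lies in $E_t$. In other words, the $k$ sets $E_t-p$ $(p\in P)$ have no common point. They all lie in $E_{\lambda t}$, because $|p|\leq(k-1)nt\leq(\lambda-1)t$. They cover each point of $E_{\lambda t}$ at most $k-1$ times, so
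\begin{equation}\label{key}
k\,|E_t|\leq(k-1)\,|E_{\lambda t}|.
\end{equation}

Equivalently, $|E_t|/t\leq\lambda^s|E_{\lambda t}|/(\lambda t)$. Choose the integer $j\geq1$ for which $T=\lambda^jr$ lies in $[R,\lambda R)$. Then $E_T\subset B(x,2T)$, and $j$ applications of the inequality give
\[
\frac{|E_r|}{r}\leq\lambda^{js}\,\frac{|E_T|}{T}\leq4\left(\frac{\lambda R}{r}\right)^s.
\]
Finally, take a maximal set of points of $E$ at mutual distances at least $r/2$. The open intervals of length $r$ centred at these points cover $E$, while those of length $r/2$ are disjoint and lie in $E_r$. Hence
\[
N(E,r)\leq\frac{2|E_r|}{r}\leq8\lambda^s\left(\frac Rr\right)^s,
\]
and so $\Assouad F\leq s$. \qed

\section{Proof of Theorem \ref{sharper}}\label{proofsharper}

Now put $\lambda=1+1/(2\epsilon)\geq2$, and let $E$ be as before. Again $\lambda^s=(1-1/k)\lambda$ defines a number $s\geq0$, which is the claimed bound. The last paragraph of Section \ref{proofmain} applies word for word once we have \eqref{key} for this $\lambda$.

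Given $t>0$, let $\Delta=t/\epsilon$ and $D=(E_t+\Delta)\setminus E_t$. If $y\in E_t$, then one of $y+\Delta,\dots,y+(k-1)\Delta$ lies outside $E_t$, and the first to do so lies in $D$. Thus $k-1$ translates of $D$ cover $E_t$, and $|D|\geq|E_t|/(k-1)$. Since $\lambda t=t+\Delta/2$, the disjoint sets $E_t$ and $D$ both lie in the translate $E_{\lambda t}+\Delta/2$. Therefore
\[
|E_{\lambda t}|\geq|E_t|+|D|\geq\frac{k}{k-1}\,|E_t|,
\]
which is \eqref{key}. \qed

\section{Finite patterns in higher dimensions}

Section \ref{proofmain} makes no use of the arithmetic structure of $P$. Given a finite set $P\subset\mathbb{R}^d$ and $\epsilon>0$, say that $F\subset\mathbb{R}^d$ contains an \emph{$\epsilon$-approximate copy} of $P$ if, for some $y\in\mathbb{R}^d$ and $\Delta>0$, every point of $y+\Delta P$ is within $\epsilon\Delta$ of a point of $F$.

\begin{thm}\label{patterns}
Let $P\subset B(0,\rho)\subset\mathbb{R}^d$ consist of $q\geq2$ points, let $\epsilon>0$, and let $\lambda\geq\max\{2,1+\rho/\epsilon\}$. Every non-empty set $F\subset\mathbb{R}^d$ containing no $\epsilon$-approximate copy of $P$ satisfies
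\[
\Assouad F\leq d+\frac{\log(1-1/q)}{\log\lambda}.
\]
\end{thm}

\begin{proof}
Call the right-hand side $s$. Then $\lambda^s=(1-1/q)\lambda^d\geq1$, so $s\geq0$. Fix $x\in F$ and $0<r<R$, and let $E=B(x,R)\cap F$. For $t>0$, the $q$ sets $E_t-(t/\epsilon)p$ $(p\in P)$ have no common point and lie in $E_{\lambda t}$. Hence $q|E_t|\leq(q-1)|E_{\lambda t}|$, that is,
\[
|E_t|/t^d\leq\lambda^s\,|E_{\lambda t}|/(\lambda t)^d.
\]
Let $\omega$ be the volume of the unit ball. Iterating from $r$ up to $T=\lambda^jr\in[R,\lambda R)$, where $E_T\subset B(x,2T)$, gives $|E_r|/r^d\leq2^d\omega(\lambda R/r)^s$. A maximal $r/2$-separated subset of $E$ shows, as before, that $N(E,r)\,\omega(r/4)^d\leq|E_r|$. Thus $N(E,r)\leq8^d(\lambda R/r)^s$.
\end{proof}

For example, let $P$ be an arithmetic patch, that is, a grid of unit gap with $k\geq2$ points in each of $m$ given orthogonal directions. Centring it at $0$, we have $q=k^m$ and may take $\rho=(k-1)\sqrt m/2$. The choice $\lambda=k\lceil\sqrt m/(2\epsilon)\rceil$ is admissible, so sets with no $\epsilon$-approximate copy of $P$ satisfy
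\[
\Assouad F\leq d+\frac{\log(1-1/k^m)}{\log\big(k\lceil\sqrt m/(2\epsilon)\rceil\big)}.
\]
This recovers \cite[Theorem 5.1]{FSY}, with $\sqrt m$ in place of $\sqrt d$. The case $m=1$ gives the `reverse Kakeya' corollary of \cite{FSY}: a set whose dimension exceeds this bound contains approximate progressions in every direction. The gap between the bound and $d$ is now independent of $d$.

\section{An open question}

Let $D(k,\epsilon)$ be the supremum of $\Assouad F$ over sets $F\subset\mathbb{R}$ with no $(k,\epsilon)$-AP. The Cantor sets of \cite[Theorem 2.2]{FSY} show that
\[
D(k,\epsilon)\geq\frac{\log2}{\log\frac{2k-2-4\epsilon}{k-2-4\epsilon}}
\qquad\text{when } 0<\epsilon<\min\{1,(k-2)/4\}.
\]
Together with Theorem \ref{sharper}, this gives, for fixed $\epsilon\in(0,1/2)$ and $k\to\infty$,
\[
\frac{1}{\log(1+1/(2\epsilon))}\leq k\big(1-D(k,\epsilon)\big)\leq\frac{1+2\epsilon}{\log2}+o(1).
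\]
The order of magnitude $1/k$ was already known from \cite{FSY,FShY}, but the two constants do not match.

\begin{ques}
For fixed $\epsilon\in(0,1/2)$, does $k(1-D(k,\epsilon))$ converge as $k\to\infty$, and if so, to what?
\end{ques}

\end{document}
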